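\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dG}{d\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcounter{mathe}
\newenvironment{mathe}[1]
{\par\bigskip\refstepcounter{mathe}\noindent\textbf{#1 \arabic{mathe}.}\ }
{\par\bigskip}

\title{\bf Hydrodynamic motion of dressed electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
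We study $N$ electrons with Coulomb repulsion in a box of side $\ep^{-1}$, coupled to a
massless scalar Bose field without infrared cutoff. Planck's constant, the bare mass, the form
factor and the coupling constant are held fixed, the latter at a small value. For $N=\ep^{-1}$
we prove that a cold cloud of electrons moves, over times of order $\ep^{-1}$, as a classical
fluid which is the source of a classical radiation field. The relation between momentum and
velocity of this fluid is given by the exact energy-momentum relation of the quantum
infraparticle. For $\ep^{-1}\ll N\ll\ep^{-3}$ we obtain the incompressible Euler equation with
the same relation. The proof rests on a space-adiabatic estimate which needs neither a gap nor a
ground state in Fock space and whose error is linear in the energy above the mass shell. It can
therefore be summed over any number of electrons.
\end{abstract}

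\section{Introduction}

In the classical theory of charged matter the radiation field plays two parts. At short
distances it is attached to the individual particle and contributes to its inertia. At large
distances it is a dynamical object, generated by all particles together. In quantum field
theory there is only one field, and both parts should come out of a single Hamiltonian once
there are many particles and the state varies slowly in space. In this paper we prove that they
do, for the massless Nelson model and for cold matter.

Let $\T$ be the three-dimensional torus of side $\ep^{-1}$. The bosons have the Fock space over
the functions in $L^2(\T)$ of mean zero, and we write $\phi(f)=a(f)+a^*(f)$. We set $\hbar$,
the velocity of light and the bare mass equal to one. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big(\tfrac12p_j^2+\phi(g(\cdot-x_j))+V(\ep x_j)\Big)+\dG(|k|)
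+U\sum_{i<j}G(x_i-x_j)\,.
\end{equation}
Here $G$ is the periodic Coulomb potential, $\widehat G(k)=4\pi/k^2$ for $k\ne0$ and
$\widehat G(0)=0$. The constant $U$ is positive, $V$ is smooth and periodic, and
\[
\widehat g(k)=e\,\widehat\varrho(k)/\sqrt{2|k|}\,,\qquad k\neq0\,.
\]
The form factor $\widehat\varrho\geq0$ is smooth, radial and supported in $|k|\le1$. We take
$\widehat\varrho(0)=1$, so there is no infrared regularization. The operator $H$ is self-adjoint
on the domain of $\sum p_j^2+\dG(|k|)$. None of $e$, $U$, $\varrho$ will depend on $N$ or $\ep$.

A single electron in $\R^3$ has the energy-momentum relation and the Lagrangian
\[
E(P)=\inf{\rm spec}\Big(\tfrac12(P-\Pf)^2+\dG(|k|)+\phi(g)\Big)\,,\qquad
\cL(u)=\sup_P\big(u\cdot P-E(P)\big)\,,
\]
where $\Pf=\dG(k)$. A dressed electron of velocity $u$ thus has momentum $\nabla\cL(u)$.
The potentials which $N$ electrons produce on the scale $\ep^{-1}$ are of order $N\ep$. For
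$N=\ep^{-1}$ one therefore expects that, in the macroscopic variables $\ep x$ and $\tau=\ep t$,
the density $n$ and the velocity $u$ of a cold cloud obey
\begin{equation}\label{A}
\begin{gathered}
\partial_\tau n+\dv(nu)=0\,,\qquad
(\partial_\tau+u\cdot\nabla)\,\nabla\cL(u)=-\nabla(V+\Phi_{\rm C}+\Phi)\,,\\
-\Delta\Phi_{\rm C}=4\pi U(n-1)\,,\qquad(\partial_\tau^2-\Delta)\Phi=-e^2(n-1)\,.
\end{gathered}
\end{equation}
For $N\gg\ep^{-1}$ the repulsion forces $n=1$ and $\Phi=0$, and one expects
\begin{equation}\label{B}
\dv u=0\,,\qquad(\partial_\tau+u\cdot\nabla)\,\nabla\cL(u)=-\nabla(V+\Theta)
\end{equation}
with a pressure $\Theta$. We derive both systems from (\ref{H}), for as long as the solution is
smooth and its speed stays below a fixed $\bar u<1$.

Our starting point is the theorem of Teufel and Spohn \cite{TS} that one dressed electron in a
slowly varying potential is governed by $E(p)+V(\ep x)$. Their proof needs an isolated ground
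state band, hence massive bosons. It writes the leading error as a commutator with the
Hamiltonian. We keep this idea, but two obstacles have to be removed.

The first is that the massless model has no gap and not even a ground state in Fock space
\cite{Fr}. The second is that an estimate in norm is of no use for large $N$, since some of the
electrons will collide and radiate. One has to propagate a small energy \emph{per electron}.
Now, if an electron has energy $K$ above its mass shell, its velocity and its stress may differ
from their dressed values by $\sqrt K$. The resulting inequality $\dot K\leq C\sqrt K$ does not
keep $K$ small. We show that, up to a commutator, the difference is bounded by $CK$, with $C$
independent of any infrared cutoff (Proposition \ref{corr}). We also show that this bound
survives in the presence of the other electrons, at a price which their Coulomb energy can pay
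(Lemmas \ref{split} and \ref{comm}). These estimates take the place of the ergodic hypothesis
in derivations of Euler equations such as \cite{NY}.

Three lines of earlier work are close to ours.

\noindent(i) \emph{Few particles and massless bosons.} Bach, Chen, Faupin, Fr\"ohlich and Sigal
\cite{BCFFS} obtain the dynamics with the renormalized dispersion relation for one Pauli-Fierz
electron at small coupling. Their error bound is useful for times shorter than $\ep^{-2/3}$,
during which the force changes the velocity by $o(1)$. A fixed number of slow, heavy particles
is treated in \cite{T,TT}.

\noindent(ii) \emph{Many particles and a quantized field.} Maxwell-Schr\"odinger, Vlasov-Maxwell
and Newton-Maxwell equations have been derived in mean-field and classical limits
\cite{LP,L,LS,AFH}. There the coupling or Planck's constant tends to zero, and the quantum
dressing of the individual particle disappears from the limit. The many-body adiabatic theorem
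of \cite{BDF} is uniform in the size of the system, but requires a gap.

\noindent(iii) \emph{Cold Coulomb systems without a field.} The method of modulated energy
\cite{Br} gives the pressureless Euler-Poisson equation for classical \cite{Se} and quantum
\cite{GP} particles, and the incompressible Euler equation at higher density \cite{HI,R}. See
\cite{BP1} for relativistic kinetic energy and \cite{BP2} for the passage from the
Maxwell-Schr\"odinger to the Euler-Maxwell equations. We follow this method for the Coulomb
part of the problem.

We know of no earlier derivation of a macroscopic particle-field system from a quantum field
theory at fixed coupling in which the quantum mass renormalization is retained. Our result is
limited to scalar bosons, small coupling and single-valued velocity fields. It does not cover
the Pauli-Fierz model, for a reason given in Section 2.3.

Section 2 contains the precise statements. Section 3 deals with a single electron. In Section 4
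we separate the boson clouds of different electrons, and in Section 5 we prove the main
theorems. Macroscopic observables and initial states are the subject of Section 6.

\section{General setting and main results}

\subsection{General setting}

Fix a maximal speed $\bar u<1$.

\begin{mathe}{Lemma}\label{Lag}
If $e$ is small enough, then $\cL$ is $C^2$ on $\{|u|\le\bar u\}$ and
$1\le\nabla^2\cL\le\frac87$ there.
\end{mathe}

The proof is in Section 3. We consider a smooth solution on $[0,\tau_0]$ times the unit torus,
with $|u|\leq\bar u$, in one of two cases.

\smallskip
\noindent(A) $N=\ep^{-1}$, and $(n,u,\Phi_{\rm C},\Phi)$ solves (\ref{A}) with $n>0$,
$\int n=1$ and $\int\Phi_{\rm C}=\int\Phi=0$. We put $\Theta=0$.

\noindent(B) $N\ge\ep^{-1}$, and $(u,\Theta)$ solves (\ref{B}). We put $n=1$ and
$\Phi_{\rm C}=\Phi=0$.
\smallskip

We write $f^\ep(y)=f(\tau,\ep y)$. The deviation of the electrons from the fluid density is
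$\mu=\sum_j\delta_{x_j}-\nu$, where $\nu=N\ep^3n^\ep$. Its Coulomb energy is
\[
\cF=\frac U2\iint_{x\ne y}G(x-y)\,\mu(dx)\mu(dy)\,.
\]
The classical field $\Phi$ has the mode function
\[
\alpha=e^{-1}\widehat\varrho(k)\,(2|k|)^{-1/2}\big(|k|\Phi^\ep+i\ep(\partial_\tau\Phi)^\ep\big)\,,
\qquad k=-i\nabla_y\,,
\]
which satisfies $i\ep\partial_\tau\alpha=|k|\alpha+g*\nu$. Let $W(\alpha)$ be the Weyl operator
with $W(\alpha)^*aW(\alpha)=a+\alpha$.

Next we need the momentum of electrons and bosons, weighted with the local velocity. For a
vector field $v$ let $d[v]=\frac12(v^\ep\cdot k+k\cdot v^\ep)$. Choose a real radial
$\eta\in C_0^\infty(\{\frac12<|k|<2\})$ such that $\sum_{\ell\in\mathbb Z}\eta_\ell^2=1$ for
$k\neq0$, where
\[
\sigma_\ell=2^{-\ell}\,,\qquad\eta_\ell(k)=\eta(k/\sigma_\ell)\,.
\]
With Re denoting the symmetric part, we set
\[
D=\sum_j\re u^\ep(x_j)\cdot p_j
+\dG\Big(\sum_{\sigma_\ell\ge\Lambda\ep}\eta_\ell\,d[u]\,\eta_\ell\Big)\,.
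\]
The constant $\Lambda$ depends only on $u$ and is fixed at (\ref{Gard}). The distance between a
quantum state and the fluid is measured by
\begin{equation}\label{K}
\cK(\tau)=W(\alpha)\Big(\sum_j\tfrac12p_j^2+\dG(|k|)+\phi(g*\mu)-D\Big)W(\alpha)^*
+\sum_j\cL(u^\ep(x_j))+\cF\,.
\end{equation}
Near an isolated electron $\cK$ looks like energy minus $u\,\cdot$ momentum plus $\cL(u)$. This
is nonnegative, and it is small only for a dressed electron with velocity close to $u$.

\subsection{Main results}

Let $\Psi_0$ be a unit vector in the form domain of $H$. No symmetry is imposed, so the results
hold for either statistics. We put
\[
\Psi(\tau)=e^{-iH\tau/\ep}\Psi_0\,,\qquad
y(\tau)=N^{-1}\langle\Psi(\tau),\cK(\tau)\Psi(\tau)\rangle\,.
\]

\begin{mathe}{Theorem}\label{TA}
For every $U>0$ and $\bar u<1$ there is an $e_0>0$ with the following property. Let
$0<e\le e_0$ and let a solution as in case (A) be given. Then there is a $C<\infty$ such that
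for all sufficiently small $\ep$, all $\Psi_0$ and all $\tau\in[0,\tau_0]$
\begin{equation}\label{main}
|y(\tau)|\le C\big(|y(0)|+\beta\big)\,,
\end{equation}
where $\beta=\ep^{2/9}$.
\end{mathe}

\begin{mathe}{Theorem}\label{TB}
Let $0<e\le e_0$ and let a solution as in case (B) be given. Then (\ref{main}) holds with
\[
\beta=\ep^{2/9}+(N\ep^3)^{2/9}+(N\ep)^{-1}
\]
whenever $\beta$ is sufficiently small. The constant $C$ does not depend on $N$ and $\ep$.
\end{mathe}

Since $N\ep^3$ is the number of electrons per unit volume, Theorem \ref{TB} remains valid in the
thermodynamic limit, with an error which vanishes with the density. The quantity $y$ controls
density, current and field.

\begin{mathe}{Corollary}\label{obs}
In both cases let $f$ be a smooth function and $b=|y(0)|+\beta$. Then for $\tau\in[0,\tau_0]$
\begin{gather*}
\Big\|\Big(\frac1N\sum_jf(\ep x_j)-\int fn\Big)\Psi(\tau)\Big\|^2\le Cb\,,\\
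\Big|\frac1N\sum_j\re\langle\Psi(\tau),f(\ep x_j)p_j\Psi(\tau)\rangle-\int fnu\Big|
\le C(\sqrt b+b)\,,\\
\frac1N\sum_{0<|k|\le\ep^{1/3}/2}|k|\,\big\|(a_k-\alpha_k(\tau))\Psi(\tau)\big\|^2\le Cb\,.
\end{gather*}
\end{mathe}

The last bound says that the long waves form the coherent state of $\Phi$, up to an energy which
is small compared to $N$. In case (A) the energy of $\Phi$ itself is of order $N$. Finally, the
hypothesis on the initial state can be met.

\begin{mathe}{Proposition}\label{init}
For every solution as in (A) or (B) and every sequence $(N,\ep)$ with $\beta\to0$ there are
initial states, symmetric or antisymmetric as desired, with $y(0)\to0$.
\end{mathe}

\subsection{Discussion of the assumptions}

The threshold $e_0$ depends on $U$, $\bar u$ and $\varrho$, but not on the solution or on
$\tau_0$. Some relation between $e$ and $U$ is to be expected, because the scalar field mediates
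an attraction $e^2/4\pi|x|$.

We take the smooth solution as given. By \cite{AH}, $E(P)$ is real analytic for small $e$ and
$P$. For analytic data with small velocities, local solutions are then provided by the abstract
Cauchy-Kovalevskaya theorem. This fact is not used below.

The scalar nature of the coupling enters twice. In Section 3 it makes the components of the
electron velocity commute. In Section 4 it makes the stress of a dense cluster of electrons
bounded by its energy. With minimal coupling that stress contains the product of current and
magnetic field, for which we have no such bound.

\section{Preliminaries on a single dressed electron}

We write $Q[\varphi]$ for the value of a quadratic form, $\langle z\rangle=(1+z^2)^{1/2}$, and
$\lesssim$ for an inequality up to a constant. Commutators with Hamiltonians are meant as forms.
In this section $e\leq1$ and all constants depend only on $\bar u$ and $\varrho$.

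\subsection{Dyadic bands}

Choose a smooth radial $\omega_*\ge\max(|k|,\frac14)$ which equals $|k|$ on the support of $\eta$
and $k^2$ for large $k$. Put
\[
\omega_\ell(k)=\sigma_\ell\,\omega_*(k/\sigma_\ell)\,,\qquad g_\ell=\eta_\ell\,g\,.
\]
The isometry $f\mapsto(\eta_\ell f)_\ell$ intertwines $|k|$ with $\bigoplus\omega_\ell$, commutes
with translations and sends $g$ to $(g_\ell)_\ell$. Its second quantization thus embeds our model
into one with independent massive fields, one for each \emph{band} $\ell$. Band $\ell$ has the
energy $T_\ell=\dG(\omega_\ell)$, the number operator $N_\ell\le4T_\ell/\sigma_\ell$ and the form
factor $g_\ell$. We have $g_\ell=0$ for $\ell<0$, and for every $s$
\begin{equation}\label{gl}
|g_\ell(z)|\le C_s\,e\,\sigma_\ell^{5/2}\langle\sigma_\ell z\rangle^{-s}\,.
\end{equation}

For one electron in $\R^3$ we keep the bands $0,\dots,m$ and write
\[
H_m(P)=\tfrac12\pi^2+T+\sum_{\ell=0}^m\phi(g_\ell)\,,\qquad\pi=P-\Pf\,,\qquad
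T=\sum_{\ell=0}^mT_\ell\,.
\]
Let $E_m$ and $\cL_m$ be defined from $H_m$ as $E$ and $\cL$ were. For fixed $|u|\le\bar u$ the
basic object is
\[
K_m=H_m(P)-u\cdot P+\cL_m(u)\ge0\,.
\]

Put $c_0=(1-\bar u)/4$ and $h_\ell=\omega_\ell-u\cdot k\ge4c_0\omega_\ell\geq c_0\sigma_\ell$.
We remove the classical cloud $f_\ell=h_\ell^{-1}g_\ell$ of a charge with velocity $u$ by the
usual Weyl transformation $a_\ell\to a_\ell-f_\ell$. In this \emph{dressed frame}, with
$\xi=P-u-\sum\langle f_\ell,kf_\ell\rangle$,
\begin{gather*}
K_m(\xi)=\tfrac12\Pi^2+\sum_{\ell=0}^m\widetilde T_\ell-\Sigma_m\,,\qquad
\widetilde T_\ell=\dG(h_\ell)\,,\\
\Pi=\pi-u=\xi+\sum_{\ell=0}^mB_\ell\,,\qquad B_\ell=-\dG(k)+\phi(kf_\ell)\quad
\mbox{on band }\ell\,.
\end{gather*}
The constant $\Sigma_m$ makes the infimum over $\xi$ and all states zero. We include $m=-1$, where
$K_{-1}=\xi^2/2$. Up to a constant, $B_\ell$ is unitarily equivalent to $-\dG(k)$. Its components
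therefore commute, and $\xi+B_{m+1}$ may be substituted for $\xi$ in any inequality which holds
for all $\xi$. We have
\begin{equation}\label{rec}
K_{m+1}(\xi)+\Sigma_{m+1}-\Sigma_m=K_m(\xi+B_{m+1})+\widetilde T_{m+1}\,.
\end{equation}
Also $K_m(\xi\pm\zeta)\ge0$ gives, for all $\xi,\zeta\in\R^3$,
\begin{equation}\label{vel}
\pm\zeta\cdot\Pi\le K_m(\xi)+\tfrac12\zeta^2\,.
\end{equation}

\subsection{The ground state}

Adding one band at a time is the method of Pizzo \cite{P}, see also \cite{FP}. The version we
need is short, because we work at fixed velocity instead of fixed momentum.

\begin{mathe}{Lemma}\label{gs}
Let $e$ be small. For every $m$ there are $\xi_m$, a unit vector $\psi_m$ and
$\gamma_m\in[\frac7{16},\frac12]$ such that, with $S_m=K_m(\xi_m)$ and
$Q_m=1-|\psi_m\rangle\langle\psi_m|$,
\begin{gather}
S_m\psi_m=0\,,\qquad S_m\ge c_1\sigma_mQ_m\,,\qquad c_1=c_0^2/40\,,\label{gap}\\
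K_m(\xi_m+\zeta)\ge\gamma_m\min(|\zeta|,c_0)^2\qquad\mbox{for all }\zeta\,.\label{conv}
\end{gather}
Moreover $0\le\Sigma_{m+1}-\Sigma_m\lesssim e^2\sigma_m^2$.
\end{mathe}

\noindent{\bf Proof.} For $m=-1$ take $\xi_m=0$ and $\gamma_m=\frac12$. Assume (\ref{gap}) and
(\ref{conv}) for $m$. We have
$K_m(\xi_m+\zeta)=\frac34S_m+\frac14K_m(\xi_m+4\zeta)-\frac32\zeta^2$. Hence
\begin{equation}\label{loc}
K_m(\xi_m+\zeta)\ge\tfrac34S_m+\tfrac14\zeta^2\qquad\mbox{for }|\zeta|\le c_0/4\,.
\end{equation}
For larger $\zeta$ the left side is at least $c_1$. Thus $K_m(\xi)\ge\frac32c_1\sigma Q_m$ for all
$\xi$, where $\sigma=\sigma_{m+1}$. We drop the index $m+1$ on $B$, $\widetilde T$ and $f$.

By (\ref{rec}), $\Sigma_{m+1}\geq\Sigma_m$. The trial state $\psi_m\otimes\Omega$ at $\xi_m$, with
$\Omega$ the vacuum, gives $\Sigma_{m+1}-\Sigma_m\le\frac12\|kf\|^2\lesssim e^2\sigma^2$. The
right side of (\ref{rec}) is at least $\frac32c_1\sigma$ on the orthogonal complement of
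$\psi_m\otimes\Omega$. For small $e$ it follows that $K_{m+1}(\xi)$ has at most one spectral
point below $c_1\sigma$, a simple eigenvalue.

Next, $|B|\le2\dG(|k|)+3\langle f,|k|f\rangle\le\widetilde T/2c_0+Ce^2\sigma$. Let
$r=\min(|\xi-\xi_m|,c_0)$. Since $\min(|\cdot|,c_0)$ is 1-Lipschitz, (\ref{rec}) and
(\ref{conv}) give
\begin{equation}\label{step}
K_{m+1}(\xi)\ge\gamma_m(r^2-2r|B|)+\widetilde T-Ce^2\sigma^2
\ge\gamma_mr^2-Ce^2\sigma r-Ce^2\sigma^2\,.
\end{equation}
So the infimum zero is attained at some $\xi_{m+1}$ with $|\xi_{m+1}-\xi_m|\lesssim e\sigma$,
and (\ref{gap}) holds for $m+1$.

Let $\mathsf e(\zeta)=\inf{\rm spec}\,K_{m+1}(\xi_{m+1}+\zeta)$. By (\ref{vel}), at $\xi_{m+1}$
each component of $\Pi$ is form bounded by $\sigma^{-1/2}(S_{m+1}+\sigma)$. Analytic perturbation
theory for forms \cite[Ch.\ VII]{Ka} shows that $\mathsf e$ is analytic and $O(\sigma)$ on a
complex ball of radius $c\sqrt\sigma$. On half this ball
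\begin{equation}\label{third}
|\nabla^3\mathsf e|\lesssim\sigma^{-1/2}\,.
\end{equation}
Put $r_0=e^{1/2}\sigma^{3/4}$. For $|\zeta|\ge r_0$, (\ref{step}) gives (\ref{conv}) with the
constant $\gamma_m-Ce^{1/2}\sigma^{1/4}$. Since $\mathsf e(0)=0$ and $\nabla\mathsf e(0)=0$,
(\ref{third}) shows that $\mathsf e(\zeta)/\zeta^2$ varies by at most
$Cr_0\sigma^{-1/2}=Ce^{1/2}\sigma^{1/4}$ along each ray in $|\zeta|\le r_0$. We may therefore take
$\gamma_{m+1}=\gamma_m-Ce^{1/2}\sigma^{1/4}$. For small $e$ the losses add up to less than
$\frac1{16}$. \qed

Iterating (\ref{rec}) we obtain
\begin{equation}\label{Tt}
\sum_{\ell\ge\ell_0}\widetilde T_\ell\le K_m+C\sigma_{\ell_0}^2\,,\qquad
\tfrac12\Pi^2\le K_m+C\,.
\end{equation}
Since $\langle f_\ell,\omega_\ell f_\ell\rangle\lesssim\sigma_\ell$, in the original frame this gives
\begin{equation}\label{apr}
\sum_{\ell\ge\ell_0}T_\ell\lesssim K_m+\sigma_{\ell_0}\,,\qquad\pi^2+T\lesssim K_m+1\,.
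\end{equation}

\noindent{\bf Proof} (of Lemma \ref{Lag}). We use Lemma \ref{gs} with a slightly larger $\bar u$.
The function $u\cdot P-E_m(P)$ has a unique maximizer, which is $\nabla\cL_m(u)$ and is continuous
in $u$. Near it $E_m$ is analytic. At it $\frac78\le\nabla^2E_m\le1$, by (\ref{conv}) and the
concavity of $E_m-P^2/2$. So $\nabla\cL_m$ is the local inverse of $\nabla E_m$, which gives
$1\le\nabla^2\cL_m\le\frac87$ and, by (\ref{third}), $|\nabla^3\cL_m|\lesssim\sigma_m^{-1/2}$. Now
\[
\cL_m(u)=\tfrac12u^2+\sum_{\ell=0}^m\langle g_\ell,h_\ell^{-1}g_\ell\rangle-\Sigma_m(u)\,,
\]
and the $\ell$-th term of the sum is $O(\sigma_\ell)$ in $C^3$. The function
$\Sigma_{m+1}-\Sigma_m$ is $O(\sigma_m^2)$ and has third derivatives $O(\sigma_m^{-1/2})$. By
interpolation it is $O(\sigma_m^{1/3})$ in $C^2$. Thus $\cL_m$ converges in $C^2$.

The operator $H_m$ consists of the massless model with form factor
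$g(\sum_{\ell\le m}\eta_\ell^2)^{1/2}$ and of uncoupled modes. The latter do not change $\cL_m$,
because $h_\ell\ge0$. The form factors converge to $g$ in the norm $\||k|^{-1/2}\cdot\|$, so the
limit is $\cL$. Hence
\begin{equation}\label{LL}
\|\cL_m-\cL\|_{C^2(|u|\le\bar u)}\lesssim\sigma_m^{1/3}\,.
\end{equation}
\qed

\subsection{The adiabatic estimate}

Let $w$ be a vector and $A$ a real matrix, later $w=\partial_\tau u$ and
$A_{ab}=\partial_au_b$. We write $(uA)_b=\sum_au_aA_{ab}$ and put
\[
p=\nabla\cL_m(u)\,,\qquad F=\nabla^2\cL_m(u)(w+uA)\,,\qquad
g_\ell^A=z\cdot A\nabla g_\ell+\tfrac12({\rm tr}A)g_\ell\,.
\]
The contribution of one electron to $d\cK/d\tau$ will turn out to be
\begin{equation}\label{Z}
Z=(\pi-u)\cdot F-w\cdot(P-p)-\pi\cdot A(\pi-p)
-\sum_{\ell=0}^m\Big(\dG(\nabla\omega_\ell\cdot Ak)-\phi(g_\ell^A)\Big)\,.
\end{equation}

\begin{mathe}{Proposition}\label{corr}
Let $e$ be small and $|w|+|A|\le1$. There is a symmetric operator $X$ on Fock space, independent
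of $P$, such that for all $P$ and uniformly in $m$
\begin{equation}\label{ad}
\pm\big(Z-i[H_m(P),X]\big)\lesssim K_m\,.
\end{equation}
It is the sum of a field operator and a bounded operator which preserves the form domain, and
\begin{equation}\label{X1}
\sigma_m^{1/2}\|X\varphi\|+\|[\Pf,X]\varphi\|\lesssim\|(T+1)^{1/2}\varphi\|\,.
\end{equation}
As a map from Fock space to $L^2(\R^3_z)\otimes$ Fock space,
\begin{equation}\label{X2}
[a_\ell(z),X]=f^X_\ell(z)+R^X_\ell(z)\,,\qquad
\|\langle\sigma_\ell z\rangle f_\ell^X\|\lesssim1\,,\qquad\|R^X_\ell\|\lesssim\sigma_\ell^{1/4}\,.
\end{equation}
\end{mathe}

As $Z$ is linear in $(w,A)$, the normalization is harmless. The constant in (\ref{ad}) has to
survive arbitrarily many bands. The next lemma removes an additive error from an inequality like
(\ref{ad}) and leaves the constant almost unchanged. In it we fix $m\geq0$, drop the index, and
write $K(\zeta)=K_m(\xi_m+\zeta)$ and $\Pi=\Pi_0+\zeta$. For $\chi\perp\psi$ let
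\[
X_\chi=-i\big(|\chi\rangle\langle\psi|-|\psi\rangle\langle\chi|\big)\,.
\]

\begin{mathe}{Lemma}\label{one}
Let $R(\zeta)=R_0+\zeta\cdot R_1+\zeta\cdot A\zeta$ with symmetric forms $R_0$, $R_1$ and
$|A|\le1$. Suppose that $\pm R(\zeta)\le K(\zeta)+\Delta$ for all $\zeta$, where
$\theta=(\Delta/\sigma)^{1/4}$ is small. Then there are $o\in\R$, $v\in\R^3$ and $\chi\perp\psi$
with $S[\chi]\lesssim\Delta$ such that for all $\zeta$
\[
\pm\big(R(\zeta)-o-v\cdot\Pi-i[K(\zeta),X_\chi]\big)\le(1+C\theta)K(\zeta)\,.
\]
\end{mathe}

\noindent{\bf Proof.} The hypothesis gives $|R_0[\psi]|\le\Delta$ and
$|R_0(\varphi,\psi)|^2\le\Delta\,(S+\Delta)[\varphi]$. By (\ref{gap}) the vector
$\chi_0=S^{-1}QR_0\psi$ satisfies $S[\chi_0]\lesssim\Delta$. From (\ref{vel}) with $\zeta\to0$ we
get $\Pi_0[\psi]=0$ and $|\langle\varphi,\Pi_0\psi\rangle|^2\lesssim S[\varphi]$. Comparing
$R(\zeta)[\psi]$ with $R(-\zeta)[\psi]$ at $|\zeta|=\sqrt\Delta$ gives
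$|R_1[\psi]|\lesssim\sqrt\Delta$. The matrix
$\nabla^2\mathsf e(0)=1-2\re\langle\Pi_0\psi,S^{-1}\Pi_0\psi\rangle$ is at least $\frac78$. Define
\[
v=\nabla^2\mathsf e(0)^{-1}\big(R_1[\psi]-2\re\langle\Pi_0\psi,\chi_0\rangle\big)\,,\qquad
\chi=\chi_0-S^{-1}v\cdot\Pi_0\psi\,,\qquad o=R_0[\psi]\,.
\]
Then $|v|^2+S[\chi]\lesssim\Delta$ and $\|\chi\|\lesssim\theta^2$. The corrected form in the
statement can be written $\widetilde R(\zeta)=\widetilde R_0+\zeta\cdot\widetilde R_1+\zeta\cdot A\zeta$,
and by construction
\begin{equation}\label{van}
\widetilde R_0(\,\cdot\,,\psi)=0\,,\qquad\widetilde R_1[\psi]=0\,.
\end{equation}

Let $\kappa=\sqrt{\Delta\sigma}$, so that $\Delta=\theta^2\kappa$ and $\kappa=\theta^2\sigma$.
We claim that
\begin{equation}\label{hi}
\pm\widetilde R(\zeta)\le K(\zeta)+C\theta\,(K(\zeta)+\kappa)\,.
\end{equation}
For the terms $o$ and $v\cdot\Pi$ this follows from (\ref{vel}). If $|\zeta|\le c_0$, then
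$K(\zeta)\le2S+\zeta^2$ gives
$K(\zeta)[X_\chi\varphi]\lesssim(\Delta+\theta^4\zeta^2)\|\varphi\|^2$, and
$\zeta^2\lesssim K(\zeta)$. The Schwarz inequality then bounds the commutator as claimed. If
$|\zeta|\ge c_0$, we write it as $\re\Pi\cdot i[\Pi_0,X_\chi]+\sum i[\widetilde T_\ell,X_\chi]$.
By (\ref{Tt}) this is bounded by $C\theta^2(K(\zeta)+1)\lesssim\theta^2K(\zeta)$.

Fix a small $c>0$. On vectors with $K(\zeta)[\varphi]\ge c\kappa\|\varphi\|^2$ the lemma follows
from (\ref{hi}). By (\ref{gap})--(\ref{loc}) any other vector is a multiple of
$\varphi=\psi+\varphi'$ with
\[
\varphi'\perp\psi\,,\qquad s^2:=S[\varphi']+\zeta^2\le\kappa\,.
\]
On this set $K(\zeta)[\varphi]\ge s^2/4$ and $\|\varphi'\|^2\lesssim\theta^2$. Using (\ref{vel})
and (\ref{hi}) at $\pm\zeta$ of length $\sqrt\sigma$ we find
$|\Pi_0[\varphi']|+|\widetilde R_1[\varphi']|\lesssim\sigma^{-1/2}S[\varphi']$. Hence (\ref{van})
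gives
\begin{align*}
K(\zeta)[\varphi]&=S[\varphi']+2\re\zeta\cdot\Pi_0(\varphi',\psi)+\tfrac12\zeta^2+O(\theta s^2)\,,\\
\widetilde R(\zeta)[\varphi]&=\widetilde R_0[\varphi']+2\re\zeta\cdot\widetilde R_1(\varphi',\psi)
+\zeta\cdot A\zeta+O(\theta s^2)\,.
\end{align*}
The explicit terms are homogeneous of degree two in $(\zeta,\varphi')$. On $s^2=\kappa$ the
asserted inequality holds by (\ref{hi}). It thus holds there for the explicit terms, with a larger
$C$. By scaling it holds for them for all $s^2\leq\kappa$, and then for the full forms. \qed

\noindent{\bf Proof} (of Proposition \ref{corr}). We work in the dressed frame and call terms
$o+v\cdot\Pi$ with constant $o$, $v$ trivial. Inserting $\pi=u+\Pi$ and $P=\pi+\Pf$ we find, up
to trivial terms,
\[
Z=-\Pi\cdot A\Pi+\sum_{\ell=0}^m\big(\dG(b_\ell)+\phi(h_\ell f'_\ell)\big)\,,
\]
where $b_\ell=-\nabla\omega_\ell\cdot Ak-w\cdot k$ and
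$f_\ell'=h_\ell^{-1}(g^A_\ell-b_\ell f_\ell)$. We have $|b_\ell|\lesssim h_\ell$ and, by scaling,
$\|\langle\sigma_\ell z\rangle f'_\ell\|\lesssim e$ and $\|kf_\ell'\|\lesssim e\sigma_\ell$.
Let $X^{\rm lin}=\sum\phi(-if'_\ell)$. Again up to trivial terms, $Z-i[K_m,X^{\rm lin}]$ equals
\[
O_m=-\Pi\cdot A\Pi+\sum_{\ell=0}^m\big(\dG(b_\ell)+\re\Pi\cdot\phi(kf'_\ell)\big)\,.
\]

We show by induction that there are a bounded $X_m$ and a trivial term such that
\[
R_m(\xi)=O_m-i[K_m,X_m]-o_m-v_m\cdot\Pi
\]
satisfies $\pm R_m(\xi)\le C_mK_m(\xi)$ for all $\xi$. For $m=-1$ this is clear. We take
$C_{-1}\geq2$ so large that also $|b_\ell|\le C_{-1}h_\ell$. For the next band we drop the index
$m+1$ and consider
\[
R'(\xi)=R_m(\xi+B)+\dG(b)+\re\Pi\cdot\phi(kf')\,.
\]
This is $O_{m+1}-i[K_{m+1},X_m\otimes1]-o_m-v_m\cdot\Pi$. For real $t$ the components of
$B+t\phi(kf')$ commute, for the same reason as those of $B$. So $K_m(\xi+B\mp t\phi(kf'))\ge0$,
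that is,
\[
\pm\re\Pi\cdot\phi(kf')\le t^{-1}K_m(\xi+B)+\tfrac t2\,\phi(kf')^2\,,\qquad t>0\,.
\]
Now $\phi(kf')^2\lesssim e^2\sigma(\widetilde T+\sigma)$. With $t=(e\sqrt\sigma)^{-1}$ and
(\ref{rec}) we obtain
\[
\pm R'(\xi)\le C_m(1+Ce\sqrt\sigma)\big(K_{m+1}(\xi)+Ce\sigma^{3/2}\big)\,.
\]
We divide by the prefactor and apply Lemma \ref{one} with $\Delta=Ce\sigma^{3/2}$. This completes
the step, with
\[
C_{m+1}=C_m(1+Ce^{1/4}\sigma^{1/8})\,,\quad X_{m+1}=X_m\otimes1+X_{\chi_{m+1}}\,,\quad
S_{m+1}[\chi_{m+1}]\lesssim C_m^2\sigma^{3/2}\,.
\]
The constants $C_m$ are bounded.

Put $X=X^{\rm lin}+X_m$. By (\ref{gap}) and (\ref{Tt}) the operators $\Pi_0$ and
$(N_\ell+1)^{1/2}$, $\ell\le j$, map $\psi_j$ to vectors of norm $O(1)$ and $\chi_j$ to vectors of
norm $O(\sigma_j^{1/4})$. Also $X_{\chi_j}$ commutes with the bands $\ell>j$. Summing over $j$
gives (\ref{X1}) and (\ref{X2}) with $f^X_\ell=-if'_\ell$. Here we have returned to the original
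frame and discarded the constant which $X^{\rm lin}$ acquires.

We have proved (\ref{ad}) up to a term $o+v\cdot(\pi-u)$, and it remains to show that this term
vanishes. For $P$ near $p$ let $\langle\cdot\rangle$ be the expectation in the ground state of
$H_m(P)$. Then $\langle\pi\rangle=\nabla E_m(P)$, $\langle K_m\rangle=O(|P-p|^2)$, and the
commutator has expectation zero. The unitary group induced by the linear maps $k\mapsto e^{sA}k$
preserves the form domain, and the energy is stationary along it. This is the virial identity
\[
\sum_\ell\big\langle\dG(\nabla\omega_\ell\cdot Ak)-\phi(g_\ell^A)\big\rangle
=\langle\pi\cdot A\Pf\rangle\,.
\]
Therefore
\[
\langle Z\rangle=(\nabla E_m(P)-u)\cdot F-(w+\nabla E_m(P)A)\cdot(P-p)=O(|P-p|^2)\,,
\]
because $\nabla^2E_m(p)F=w+uA$. So $o+v\cdot(\nabla E_m(P)-u)=O(|P-p|^2)$, which forces $o=0$ and
$v=0$. \qed

\section{Separation of the boson clouds}

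We return to $N$ electrons. Let $\delta=\sigma_m$ be the smallest power of two with
$\delta^3\ge\max(\ep,N\ep^3)$, and let $\lambda=1/\delta$. We may assume that $\delta$ is small.
The bands $0\le\ell\le m$ are called \emph{hard}. In this section $C$ and $\lesssim$ depend only
on $\bar u$ and $\varrho$, while $C'$ may also depend on the solution and on the parameter $M$
introduced below.

From now on $\Psi$ denotes the image of $W(\alpha)^*\Psi(\tau)$ under the embedding of Section 3.1.
Each band has the one-particle space $L^2(\T)$, and only bands with $\sigma_\ell>\pi\ep$ occur.
Up to a phase, $\Psi$ evolves with the Hamiltonian
\begin{equation}\label{Hp}
H'=\sum_j\big(\tfrac12p_j^2+(V^\ep+\varrho*\varrho*\Phi^\ep)(x_j)\big)
+\sum_\ell\big(T_\ell+\phi(g_\ell*\mu)\big)+U\sum_{i<j}G(x_i-x_j)\,.
\end{equation}
The field part of $D$ becomes $\sum_\ell\dG(d_\ell)$, where $d_\ell=d[u]$ if
$\sigma_\ell\ge\Lambda\ep$ and $d_\ell=0$ otherwise. We replace $\cL$ by $\cL_m$ in $\cK$. By the
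proof of Lemma \ref{Lag} this changes $\cK$ by $O(N\delta)$.

The operator $\omega_\ell$ is $k^2/\sigma_\ell$ plus convolution with
$w_\ell(z)=\sigma_\ell^4w_*(\sigma_\ell z)$, where $w_*$ is a Schwartz function. Hence
$\|\omega_\ell u^\ep\omega_\ell^{-1}\|\le\bar u+C'\ep/\sigma_\ell$. By interpolation the same bound
holds for $\omega_\ell^{1/2}u^\ep\omega_\ell^{-1/2}$. Since $|k|\le\omega_\ell$, we can fix
$\Lambda$ such that
\begin{equation}\label{Gard}
\omega_\ell-d_\ell\ge2c_0\,\omega_\ell\qquad\mbox{for all }\ell\,.
\end{equation}
In the time derivative of $\cK$ we will meet
\[
s_\ell=\tfrac i\ep[\omega_\ell,d_\ell]\,,\qquad
g'_\ell[\mu]=\tfrac1\ep\big(id_\ell(g_\ell*\mu)-\nabla g_\ell*(u^\ep\mu)\big)\,.
\]
If $d_\ell\neq0$, then $s_\ell$ is the sum of
$\sigma_\ell^{-1}\big(2\re k\cdot A^\ep k-\frac12\ep^2(\Delta\dv u)^\ep\big)$ and the operator
with kernel
\begin{equation}\label{ker}
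-\ep^{-1}(u^\ep(y)-u^\ep(y'))\cdot\nabla w_\ell(y-y')
-\tfrac12\big((\dv u)^\ep(y)+(\dv u)^\ep(y')\big)w_\ell(y-y')\,.
\end{equation}
In particular $\pm s_\ell\le C'\omega_\ell$. Here and below kernels on $\R^3$ act on periodic
functions, and sums over electrons include their periodic images where needed.

\subsection{The Coulomb energy and the long waves}

Let $Y_\lambda$ be the periodization of $e^{-|x|/\lambda}/|x|$. Let
$\widehat G_\lambda(k)=4\pi/(k^2(1+\lambda^2k^2))$ for $k\neq0$ and $\widehat G_\lambda(0)=0$. Put
\[
\cI=\iint G_\lambda(x-y)\,\mu(dx)\mu(dy)\ge0\,,\qquad
\cC=\cI+\sum_{i\ne j}Y_\lambda(x_i-x_j)+N/\lambda\,.
\]
The second estimate of the next lemma is a version of Serfaty's commutator estimate \cite{Se}.

\begin{mathe}{Lemma}\label{Cb}
For every configuration of distinct points
\begin{gather}
|\cF/U-\tfrac12\cC|\le C'N/\lambda\,,\label{C1}\\
\Big|\iint_{x\ne y}(u^\ep(x)-u^\ep(y))\cdot\nabla G(x-y)\,\mu(dx)\mu(dy)\Big|
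\le C'\ep\,\cC\,,\label{C2}\\
\sum_{\ell>m}\sigma_\ell^{-1}\|g_\ell*\mu\|^2\lesssim e^2\cI\,,\qquad
\sum_{\ell>m}\sigma_\ell^{-1}\|g'_\ell[\mu]\|^2\le C'\cI\,.\label{C3}
\end{gather}
For smooth $f$ one has $|\int f^\ep d\mu|^2\le C_f\,\cI/\ep$.
\end{mathe}

\noindent{\bf Proof.} We have $G=G_\lambda+Y_\lambda-4\pi\lambda^2\ep^3$,
$G_\lambda(0)\lesssim1/\lambda$ and $Y_\lambda*\nu\le C'N\ep^3\lambda^2\le C'/\lambda$. This gives
(\ref{C1}). The same argument applies with $2\lambda$, so the corresponding quantity $\cC$ is at
most $C'$ times ours. The part of (\ref{C2}) coming from $Y_\lambda$ has a kernel bounded by
$C'\ep Y_{2\lambda}$ and is thus under control.

For the other part we may mollify $\mu$. Let $h=G_\lambda*\mu$ and $v=u^\ep$. Then
$4\pi\mu=-\Delta h+\lambda^2\Delta^2h$ and $4\pi\cI=\int|\nabla h|^2+\lambda^2|\nabla^2h|^2$.
The term in question is $2\int v\cdot\nabla h\,d\mu$, and
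\begin{align*}
-\int(v\cdot\nabla h)\Delta h&=\int\nabla h\cdot(\nabla v)\nabla h-\tfrac12(\dv v)|\nabla h|^2\,,\\
\int(v\cdot\nabla h)\Delta^2h&=\int\big(\Delta v\cdot\nabla h+2\nabla v:\nabla^2h
-\tfrac12(\dv v)\Delta h\big)\Delta h\,.
\end{align*}
Since $\ep\lambda\le1$, this proves (\ref{C2}).

The first bound in (\ref{C3}) and the last assertion follow from Plancherel's theorem and the
Schwarz inequality. For the second bound expand $u^\ep=\sum_qu_qe^{i\ep q\cdot y}$. The mode $q$
maps the Fourier coefficient of $\mu$ at $k$ to the momentum $k+\ep q$, with the factor
\[
i\ep^{-1}u_q\cdot\big((k+\ep q/2)\,\widehat g_\ell(k)-(k+\ep q)\,\widehat g_\ell(k+\ep q)\big)\,.
\]
The first term is absent if $\sigma_\ell<\Lambda\ep$. In both cases the factor is at most
$C'|u_q|\langle q\rangle\sigma_\ell^{-1/2}$, and it vanishes unless
$|k|\lesssim\sigma_\ell\langle q\rangle$. The sum of $\sigma_\ell^{-2}$ over these $\ell>m$ is
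$\lesssim\langle q\rangle^4\widehat G_\lambda(k)$. It remains to sum over $q$ with Minkowski's
inequality. \qed

For hard $\ell$ the functions $g_\ell*\nu$ and $g'_\ell[\nu]$ have norm $O(\ep^s)$ for every $s$,
because $\sigma_\ell\ge\ep^{1/3}$ and $n$, $u$ are smooth. Their contributions are smaller than
all errors below, and we omit them.

\subsection{A Fock space for each electron}

We use the partition of Fock space of Derezi\'nski and G\'erard \cite{DG}. As in \cite{FLST}, its
scale is the distance to the nearest neighbor, and the errors are paid for by the repulsion. Let
\[
r_j=\min\Big(\lambda,\min_{i\ne j}|x_i-x_j|\Big)\,,\qquad q_j=\min(1,1/r_j)\,,\qquad
t_{j\ell}=\min\Big(1,\frac M{\sigma_\ell r_j}\Big)\,,
\]
where $M\ge2$ will be fixed later. Note that $\sum_j1/r_j\lesssim\cC$. The balls
$\mathcal B_j=\{|y-x_j|\le r_j/4\}$ have mutual distances at least $\frac12\max(r_i,r_j)$.

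Choose a smooth $\vartheta_*:\R^3\to[0,\frac\pi2]$ which equals $\frac\pi2$ for $|z|\le\frac18$ and
$0$ for $|z|\ge\frac14$. For hard $\ell$ put
\[
\vartheta_{j\ell}(y)=\min\big(1,(\sigma_\ell r_j/M-1)_+\big)\,\vartheta_*\big((y-x_j)/r_j\big)\,,
\]
and $\mathsf s_{j\ell}=\sin\vartheta_{j\ell}$, $\mathsf c_\ell=\cos\sum_j\vartheta_{j\ell}$. We call
$(j,\ell)$ \emph{active} if $\sigma_\ell r_j>M$. Otherwise $\vartheta_{j\ell}=0$. The map
\[
J_\ell f=\big(\mathsf c_\ell f,\,(\mathsf s_{1\ell}f)(x_1+\cdot),\dots,(\mathsf s_{N\ell}f)(x_N+\cdot)\big)
\]
is an isometry from $L^2(\T)$ to $L^2(\T)\oplus L^2(\R^3)^N$. Thus an electron receives those
nearby bosons whose wave length is small compared to $r_j$. Let $\cJ$ be the second quantization
of all $J_\ell$, and $\Xi=\cJ\Psi$. The vector $\Xi$ has a common Fock factor, labelled $0$, and
one factor for each electron. We write $T_{0\ell}$, $T_{j\ell}$ and $T_j=\sum_\ell T_{j\ell}$ for
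their energies, and $\pi_j=p_j-\Pf^{(j)}$. The operators of Section 3 act on $x_j$ and the factor
$j$, with $P=p_j$.

The angles are Lipschitz functions of the configuration. Almost everywhere,
$\nabla_{x_i}\vartheta_{j\ell}$ vanishes unless $i=j$ or $i$ is the nearest neighbor of $j$. We then
write $j\sim i$. Each $i$ has a bounded number of $j\sim i$, and for active $(j,\ell)$ with $j\sim i$
\[
|\nabla_{x_i}\vartheta_{j\ell}|+|\nabla_y\vartheta_{j\ell}|\lesssim1/r_j\le q_i\,,\qquad
|\nabla_y^2\vartheta_{j\ell}|\lesssim1/r_j^2\,.
\]
Differentiating $J_\ell$ gives
\begin{equation}\label{Ei}
\pi_i\cJ=\cJ p_i+E_i\cJ\,,\qquad
E_i=i\sum_{j,\ell}\int\nabla_{x_i}\vartheta_{j\ell}(y)\,
\big(a_{0\ell}^*(y)\,a_{j\ell}(y-x_j)-{\rm h.c.}\big)\,dy\,.
\end{equation}
Since $(\cos\vartheta,\sin\vartheta)$ is orthogonal to its derivative, $\cJ^*E_i\cJ=0$ and
$\cJ^*E_i^2\cJ=\sum_{j,\ell}\dG(|\nabla_{x_i}\vartheta_{j\ell}|^2)$. In particular
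$\|\pi_i\Xi\|^2=\|p_i\Psi\|^2+\|E_i\Xi\|^2$ at each configuration.

To freeze coefficients we take a smooth partition $\sum_\iota\chi_\iota^2=1$ of macroscopic
space-time, of mesh $\delta$ and bounded overlap, and one point in each cell. An index $\iota$ on a
one-electron operator means that its coefficients are evaluated at this point. Let
$\Xi_{j\iota}=\chi_\iota(\tau,\ep x_j)\Xi$. As a function of $x_j$ it may be regarded as living on
$\R^3$, so the fiber inequalities of Section 3 apply to it. Put
\[
K_j^+=\sum_\iota K_{m,\iota}[\Xi_{j\iota}]\ge0\,,\qquad
\cE=\sum_jK_j^++\sum_{\ell\ {\rm hard}}T_{0\ell}+\sum_{\ell\ {\rm not\ hard}}T_\ell+\cC\,.
\]
Here and below an operator in a numerical inequality stands for its expectation in $\Xi$ or $\Psi$.

\begin{mathe}{Lemma}\label{wt}
For each $j$
\[
\sum_\ell t_{j\ell}^2T_{j\ell}+\pi_j\cdot q_j\pi_j+q_jT_j\lesssim K_j^++M/r_j\,,\qquad
\pi_j^2+T_j\lesssim K_j^++1\,.
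\]
In particular $\cN:=\sum_{\ell\ {\rm hard}}\big(T_{0\ell}+\sum_jt_{j\ell}^2T_{j\ell}\big)\lesssim M\cE$.
\end{mathe}

\noindent{\bf Proof.} The second bound is (\ref{apr}). If $r_j$ is replaced by a constant $r\ge1$,
the first one follows from (\ref{apr}) by summation by parts in $\ell$. In general we apply this to
the pieces of a quadratic dyadic partition of unity in $\max(r_j,1)$. The IMS localization error is
$\lesssim q_j^2\le1/r_j$. \qed

We can now decouple the electrons. Consider a form
\[
\cA=\sum_j\re\big(p_j\cdot a_2^\ep(x_j)p_j+a_1^\ep(x_j)\cdot p_j+a_0^\ep(x_j)\big)
+\sum_{\ell\ {\rm hard}}\Big(\dG(b_\ell+d[v])+\sum_j\phi(\gamma_{j\ell})\Big)
\]
with Lipschitz functions $a_0,a_1,a_2,v$. We allow two choices,
\[
(b_\ell,\gamma_{j\ell})=(\omega_\ell,\,g_\ell*\delta_{x_j})\qquad\mbox{or}\qquad
(b_\ell,\gamma_{j\ell})=(-s_\ell,\,g'_\ell[\delta_{x_j}])\,.
\]
Let $\cA_\iota$ be the corresponding one-electron form with frozen coefficients. In it $p_j$ becomes
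$\pi$, $d[v]$ becomes $v\cdot k$, $s_\ell$ becomes $\nabla\omega_\ell\cdot Ak$, and
$g'_\ell[\delta_{x_j}]$ becomes $g_\ell^A$.

\begin{mathe}{Lemma}\label{split}
For the first choice and $a_2=\frac12$,
\[
\Big|\cA[\Psi]-\sum_{j,\iota}\cA_\iota[\Xi_{j\iota}]-\sum_{\ell\ {\rm hard}}\dG_0(b_\ell+d[v])\Big|
\le C\big(M^{-1}+M^3e^2\big)\cE+C'\delta(\cE+N)\,,
\]
where $\dG_0$ acts on the factor $0$. In general the left side is at most $C'\cE$.
\end{mathe}

\noindent{\bf Proof.} The terms of first order in $p_j$ and the terms $d[v]$ pass from $\Psi$ to
$\Xi$ without error. The terms quadratic in $p_j$ produce the error $\sum_i\|E_i\Xi\|^2$, and the
differential part of $b_\ell$ produces $\sigma_\ell^{-1}\dG(|\nabla_y\vartheta_{j\ell}|^2)$. Both are
$\lesssim M^{-2}\cN$, since $\sigma_\ell^{-1}r_j^{-2}=M^{-2}t_{j\ell}^2\sigma_\ell$ for active pairs.

For the integral part of $b_\ell$ the error kernel is the original kernel times
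$\frac12|J_\ell(y)-J_\ell(y')|^2$. Here $J_\ell(y)=(\mathsf c_\ell(y),\mathsf s_{1\ell}(y),\dots)$ has
one component for each periodic image of each ball. Now $|J_\ell(y)-J_\ell(y')|$ is
$\lesssim|y-y'|\sigma_\ell/M$ everywhere, and $\lesssim|y-y'|/r_j$ for $y\in\mathcal B_j$. By Schur's
test this error is also $\lesssim M^{-2}\cN$.

The field terms differ from $\sum_j\phi_j(\gamma_{j\ell})$, acting on the factors $j$, by
$\phi_0(f_{0\ell})+\sum_j\phi_j(f_{j\ell})$, where
\[
f_{0\ell}=\mathsf c_\ell\sum_i\gamma_{i\ell}\,,\qquad
f_{j\ell}=(\mathsf s_{j\ell}-1)\gamma_{j\ell}+\mathsf s_{j\ell}\sum_{i\ne j}\gamma_{i\ell}\,.
\]
For both choices $\gamma_{j\ell}$ obeys (\ref{gl}) with $z=y-x_j$. If $\sigma_\ell r_j\ge2M$, then
$\mathsf s_{j\ell}=1$ on $|z|\le r_j/8$, and otherwise $t_{j\ell}\ge\frac12$. So
$\|(\mathsf s_{j\ell}-1)\gamma_{j\ell}\|\lesssim e\sigma_\ell t_{j\ell}^2$, and $|f_{0\ell}|\lesssim F_\ell$
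with
\[
F_\ell(y)=e\sigma_\ell^{5/2}\sum_it_{i\ell}\langle\sigma_\ell(y-x_i)\rangle^{-4}\,.
\]
For $y\in\mathcal B_j$ and $i\ne j$ we have $|y-x_i|\ge\frac34\max(r_i,r_j)$. Thus the second term of
$f_{j\ell}$ is $\lesssim t_{j\ell}F_\ell$ on $\mathcal B_j$. The balls are disjoint and
\[
\|F_\ell\|^2\lesssim e^2\sigma_\ell^2\Big(\sum_it_{i\ell}^2+
\sum_{i\ne j}\langle\sigma_\ell(x_i-x_j)\rangle^{-4}\Big)\,.
\]
Now $\sum_\ell\sigma_\ell t_{i\ell}^2\lesssim M/r_i$. The sum
$\sum_{\ell\ {\rm hard}}\sigma_\ell\langle\sigma_\ell x\rangle^{-4}$ is $\lesssim1/|x|$ for
$|x|\le\lambda$ and $\lesssim\delta\langle\delta x\rangle^{-4}$ beyond. Dividing $\T$ into cubes of
diameter about $\lambda$ shows that $\sum_{i,j}\delta\langle\delta(x_i-x_j)\rangle^{-4}$ is bounded by
$C\delta$ times the sum of the squared occupation numbers, hence by $C\cC$. Altogether
\begin{equation}\label{mis}
\sum_{\ell\ {\rm hard}}\sigma_\ell^{-1}\Big(\|f_{0\ell}\|^2+\sum_jt_{j\ell}^{-2}\|f_{j\ell}\|^2\Big)
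\lesssim Me^2\cC\,.
\end{equation}
Since $\pm\phi(f)\le sN_\ell+\|f\|^2/s$ for $s>0$, these terms contribute
$\lesssim M^{-2}\cN+M^3e^2\cC$.

It remains to freeze the coefficients. The bosons in the factor $j$ lie within distance $\lambda$ of
$x_j$. The kernel (\ref{ker}) and the form factors decay on the scale $1/\sigma_\ell\le\lambda$, and
$\ep\lambda\le\delta$. The gradients of $\chi_\iota(\tau,\ep x_j)$ are $O(\ep/\delta)$. The cost is
therefore at most $C'\delta\sum_j(\pi_j^2+T_j+1)$. Lemma \ref{wt} and $N\delta\le\cC$ finish the
proof. \qed

The hard part of $\cK$ is of the first kind, with $\cA_\iota=K_{m,\iota}$. In the other bands we use
(\ref{Gard}) and (\ref{C3}), and for $\cF$ we use (\ref{C1}). With some $c>0$ depending only on
$\bar u$ and $U$ we obtain
\[
\cK\ge3c\,\cE-C(M^{-1}+M^3e^2)\cE-C'\delta(\cE+N)\,.
\]
We fix first $M$ and then $e_0$ so that $C(M^{-1}+M^3e_0^2)\le c$ and Section 3 applies. For small
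$\delta$ this gives
\begin{equation}\label{coer}
\cK\ge c\,\cE-C'N\delta\,.
\end{equation}

\section{Convergence of the dynamics}

From now on $\lesssim$ may depend on $M$, $U$ and the solution. By density we may take
$\Psi_0\in D(H)$. The operators whose expectations we differentiate are symmetric and, for fixed $N$
and $\ep$, bounded relative to $H'$. The commutator of $H'$ with $\cK$ is computed on smooth vectors
with finitely many bosons. It is bounded by the form of $H'$ and so extends to $D(H')$.

Let $w=\partial_\tau u$, $A=\nabla u$, $p=\nabla\cL_m(u)$ and
$F=-\nabla(V+\Phi_{\rm C}+\Phi+\Theta)$. We have
\[
\cK=H'-D+\sum_j\big(\cL_m(u^\ep)-V^\ep-\varrho*\varrho*\Phi^\ep-\Phi_{\rm C}^\ep\big)(x_j)
+\frac N2\int n\,\Phi_{\rm C}\,.
\]
We differentiate, using $\ep\partial_\tau\nu=-\dv(u^\ep\nu)$ and $i[\phi(f),\dG(d)]=\phi(-idf)$. The
result is
\begin{align}
\frac d{d\tau}\Big(\cK-\int\Theta^\ep d\mu\Big)={}&\cZ
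+\sum_{\ell\ {\rm not\ hard}}\Big(\phi(g_\ell'[\mu])-\dG(s_\ell+\partial_\tau d_\ell)\Big)\nonumber\\
&+\frac U{2\ep}\iint_{x\ne y}(u^\ep(x)-u^\ep(y))\cdot\nabla G(x-y)\,\mu(dx)\mu(dy)\nonumber\\
&-\int(\partial_\tau\Theta+u\cdot\nabla\Theta)^\ep\,d\mu+O\big(\ep(\cE+N)\big)\,.\label{der}
\end{align}
The last term accounts for $\varrho*\varrho*\Phi^\ep-\Phi^\ep$ and for third derivatives of $u$.
With all coefficients evaluated at $(\tau,\ep x_j)$,
\begin{align*}
\cZ={}&\sum_j\re\Big((p_j-u)\cdot F-w\cdot(p_j-p)-p_j\cdot A(p_j-p)\Big)\\
&-\sum_{\ell\ {\rm hard}}\Big(\dG(s_\ell+d[w])-\sum_j\phi(g'_\ell[\delta_{x_j}])\Big)\,.
\end{align*}

By Lemma \ref{Cb} all terms of (\ref{der}) other than $\cZ$ are $\lesssim\cE+N\beta$. The term with
$\Theta$ occurs only in case (B). It is $\lesssim\cE+1/\ep$, which accounts for $(N\ep)^{-1}$ in
$\beta$. By Lemma \ref{split}
\begin{equation}\label{ZZ}
\cZ=\sum_{j,\iota}\cZ_\iota[\Xi_{j\iota}]+O(\cE)\,.
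\end{equation}
The fluid equation reads $F=\nabla^2\cL(u)(w+uA)$. By (\ref{LL}) and (\ref{vel}), $\cZ_\iota$
therefore differs from the form $Z_\iota$ of (\ref{Z}) by at most $K_{m,\iota}+C'\delta^{2/3}$. Note
that $\delta^{2/3}\lesssim\beta$.

Let $X_\iota$ be the operators of Proposition \ref{corr}. We define
\[
X_j=\sum_\iota\chi_\iota^2(\tau,\ep x_j)\,X_\iota\quad\mbox{on the factor }j\,,\qquad
Y_j=\cJ^*X_j\cJ\,,\qquad Y=\sum_jY_j\,.
\]
The operator $Y$ maps $D(H')$ into the form domain of $H'$. By (\ref{X1}) and $\ep\le\delta^3$,
\begin{equation}\label{Ysm}
|\ep Y|+|\ep\partial_\tau Y|\lesssim\ep\delta^{-3/2}(\cE+N)\le\delta(\cE+N)\,.
\end{equation}

\begin{mathe}{Lemma}\label{comm}
\[
i[H',Y][\Psi]=\sum_{j,\iota}i[H_m,X_\iota][\Xi_{j\iota}]+O(\cE)\,.
\]
\end{mathe}

\noindent{\bf Proof.} The potentials and the bands which are not hard commute with $Y$. Let $H^{(j)}$
be $H_m$ acting on $x_j$ and the factor $j$. We compare $i[H',Y]$ with $\sum_ji[H^{(j)},X_j]$ term by
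term. All estimates are made at a fixed configuration and then integrated.

\smallskip\noindent\emph{Coupling terms.} The error is $\sum_{j,\ell}i[\phi_j(f_{j\ell}),X_j]$, with
$f_{j\ell}$ as in the proof of Lemma \ref{split}. By (\ref{X2}) and (\ref{mis}) it is
\[
\lesssim\sum_{j,\ell}\|f_{j\ell}\|\le\sum_{j,\ell}\Big(\sigma_\ell t_{j\ell}^2+
\frac{\|f_{j\ell}\|^2}{\sigma_\ell t_{j\ell}^2}\Big)\lesssim\cC\,.
\]

\noindent\emph{Field energies.} We have
$[a_\ell(y),Y_j]=\mathsf s_{j\ell}(y)\,\cJ^*[a_{j\ell}(y-x_j),X_j]\cJ$ and
$a_{j\ell}\Xi=\mathsf s_{j\ell}\,\cJ a_\ell\Psi$. So the error is
\[
-2\,\im\sum_{(j,\ell)\ {\rm active}}\big\langle[\mathsf s_{j\ell},\omega_\ell]\,\cJ a_\ell\Psi,\,
[a_{j\ell},X_j]\Xi\big\rangle\,.
\]
By (\ref{X2}) it is bounded by a constant times
\begin{equation}\label{fe}
\sum_{(j,\ell)\ {\rm active}}\Big(\sigma_\ell r_j^2\,\big\|[\mathsf s_{j\ell},\omega_\ell]a_\ell\Psi\big\|^2
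+\frac{\|\Psi\|^2}{\sigma_\ell r_j^2}\Big)\,.
\end{equation}
The second terms add up to $\lesssim\sum1/r_j\lesssim\cC$. For the first terms we use
$\nabla\mathsf s_{j\ell}=\mathsf c_\ell\nabla\vartheta_{j\ell}$. It implies
\[
|\mathsf s_{j\ell}(y)-\mathsf s_{j\ell}(y')|\lesssim\mathsf c_\ell(y')\,|y-y'|/r_j+|y-y'|^2/r_j^2\,,
\]
and the left side vanishes unless one of the two points is in $\mathcal B_j$. Let
$v_{j\ell}(y)=\langle\sigma_\ell\,{\rm dist}(y,\mathcal B_j)\rangle^{-6}$. Treating the differential and
the integral part of $\omega_\ell$ separately we get
\[
\sigma_\ell r_j^2\|[\mathsf s_{j\ell},\omega_\ell]f\|^2\lesssim\int v_{j\ell}
\Big(\sigma_\ell|\mathsf c_\ell f|^2+\sigma_\ell^{-1}|\nabla(\mathsf c_\ell f)|^2
+t_{j\ell}^2\sigma_\ell|f|^2\Big)\,.
\]
For fixed $\ell$ the active balls are disjoint and have radius at least $1/4\sigma_\ell$. So the sum of
$v_{j\ell}$ over active $j$ is bounded, and on $\mathcal B_i$ the terms $j\ne i$ add up to
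$\lesssim\langle\sigma_\ell r_i\rangle^{-3}\le t_{i\ell}^2$. Hence the first terms of (\ref{fe}) are
$\lesssim\cN\lesssim\cE$.

\smallskip\noindent\emph{Kinetic energies.} By (\ref{Ei}),
\[
i[\tfrac12p_i^2,Y_j][\Psi]=\re\big\langle\cJ p_i\Psi,\,i[\pi_i-E_i,X_j]\Xi\big\rangle\,.
\]
Here $[\pi_i,X_j]=0$ for $i\ne j$, and $\|[\pi_j,X_j]\Xi\|\lesssim\|(T_j+1)^{1/2}\Xi\|$ by (\ref{X1}).
There are two errors.

The first one comes from $[E_i,X_j]$, which vanishes unless $j\sim i$. If $\sigma_\ell r_j\geq2M$, then
$\nabla_{x_i}\vartheta_{j\ell}$ is supported in $|y-x_j|\ge r_j/8$. So (\ref{X2}) gives
\[
\|[E_i,X_j]\Xi\|\lesssim\sum_{\ell:\,(j,\ell)\ {\rm active}}\frac{\sigma_\ell^{1/4}+t_{j\ell}}{r_j}\,
\big\|(N_{0\ell}(\mathcal B_j)+1)^{1/2}\Xi\big\|\,,
\]
where $N_{0\ell}(\mathcal B_j)$ counts the bosons of the factor $0$ in $\mathcal B_j$. The sum of
$\sigma_\ell^{1/4}+t_{j\ell}$ over active pairs is bounded, and $1/r_j\le\min(q_i,\sigma_\ell)$. After
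multiplication by $\|p_i\Psi\|\le\|\pi_i\Xi\|$ the total is
\[
\lesssim\sum_i\pi_i\cdot q_i\pi_i+\sum_\ell T_{0\ell}+\sum_j1/r_j\lesssim\cE\,.
\]

The second error comes from replacing $\cJ p_i\Psi$ by $\pi_i\Xi$. It is
\begin{equation}\label{e2}
\lesssim\sum_i\|E_i\Xi\|\,\|(T_i+1)^{1/2}\Xi\|\le\sum_i\Big(q_i^{-1}\|E_i\Xi\|^2+q_i(T_i+1)\Big)\,.
\end{equation}
Since $\frac\pi2-\vartheta_*$ is smooth and nonnegative, $|\nabla\vartheta_*|^2\lesssim\cos\vartheta_*$.
For $\sigma_\ell r_j\ge2M$ this gives, on $\mathcal B_j$,
\[
r_j|\nabla_{x_i}\vartheta_{j\ell}|^2\lesssim\mathsf c_\ell/r_j
\lesssim\sigma_\ell\,(\mathsf c_\ell^2+t_{j\ell}^2)\,.
\]
For the remaining active pairs the left side is also $\lesssim\sigma_\ell t_{j\ell}^2$, because
$t_{j\ell}\ge\frac12$. Hence $\sum_iq_i^{-1}\|E_i\Xi\|^2\lesssim\cN$, and (\ref{e2}) is $\lesssim\cE$ by
Lemma \ref{wt}.

\smallskip
We have shown that $i[H',Y]=\sum_ji[H^{(j)},X_j]+O(\cE)$. The form $i[H^{(j)},X_j][\Xi]$ differs from
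$\sum_\iota i[H_m,X_\iota][\Xi_{j\iota}]$ only by the term in which $\pi_j$ differentiates
$\chi_\iota^2$. By (\ref{X1}) this term is $\lesssim\ep\delta^{-3/2}(K_j^++1)\le\delta(K_j^++1)$. \qed

\noindent{\bf Proof} (of Theorems \ref{TA} and \ref{TB}). Let $\widetilde\cK$ be the expectation of
$\cK-\int\Theta^\ep d\mu-\ep Y$. By (\ref{der}), (\ref{ZZ}), (\ref{Ysm}) and Lemma \ref{comm},
\[
\frac d{d\tau}\widetilde\cK=\sum_{j,\iota}\big(Z_\iota-i[H_m,X_\iota]\big)[\Xi_{j\iota}]
+O(\cE+N\beta)\,.
\]
By Proposition \ref{corr} the sum is $\lesssim\sum_jK_j^+\le\cE$. Lemma \ref{Cb} and (\ref{Ysm}) give
$|\widetilde\cK-\cK|\le\frac c2\cE+C'N\beta$, with $c$ from (\ref{coer}). For a sufficiently large
constant $C_1$ the quantities $\widetilde\cK+C_1N\beta$ and $\cK+C_1N\beta$ are therefore comparable,
and both dominate a multiple of $\cE+N\beta$. Gronwall's lemma yields
\begin{equation}\label{fin}
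\cE(\tau)\lesssim\cK(\tau)+C_1N\beta\lesssim N\big(|y(0)|+\beta\big)
\end{equation}
for $\tau\in[0,\tau_0]$. This contains (\ref{main}). \qed

\section{Macroscopic observables and initial states}

\subsection{Density, current and field}

\noindent{\bf Proof} (of Corollary \ref{obs}). By (\ref{fin}), $\cE\lesssim Nb$. The first assertion
follows from the last one of Lemma \ref{Cb} and $N\ep\ge1$.

For the second we pass from $p_j$ to $\pi_j$, which costs nothing, freeze $f$ and $u$, and apply
(\ref{vel}). For every $s>0$ this gives
\[
\Big|\sum_j\re\big\langle\Psi,f(\ep x_j)\big(p_j-u^\ep(x_j)\big)\Psi\big\rangle\Big|
\lesssim\cE/s+sN+\delta(\cE+N)\,.
\]
We take $s=\sqrt b$ and apply the first assertion to $fu$.

The modes with $|k|\le\ep^{1/3}/2\leq\delta/2$ belong to the bands $\ell>m$ only. Their energy after
the shift by $\alpha$ is therefore at most $\cE$. \qed

\subsection{Clouds of well separated electrons}

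\noindent{\bf Proof} (of Proposition \ref{init}). By (\ref{coer}) it suffices to construct, for each
$\kappa\in(0,1)$, states with $\limsup y(0)\lesssim\kappa$.

Let $H^{(1)}$ and $P$ be the Hamiltonian and the total momentum of one electron in $\R^3$ with its
massless field. The space $\mathfrak d=\Delta^2C_0^\infty(\R^3)$ is dense in $H^{1/2}(\R^3)$. For each $v$
in a finite $\kappa$-net of $\{|v|\le\bar u\}$ we can thus choose a unit vector $\varphi_v$ with
\[
\langle\varphi_v,(H^{(1)}-v\cdot P+\cL(v))\varphi_v\rangle\le\kappa
\]
which is a finite sum of products of an electron function in $C_0^\infty$ and finitely many boson
functions in $\mathfrak d$. Since $|v|\leq\bar u<1$, the energies of these vectors are bounded uniformly
in $\kappa$.

Let $\lambda_0=(N\ep^3)^{-1/3}$, which tends to infinity. As $n(0,\cdot)$ is bounded above and below,
slicing along the three axes divides $\T$ into $N$ boxes of $\nu$-mass one with sides comparable to
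$\lambda_0$. At the center $c_j$ of box $j$ we place a translate of $\varphi_v$, where
$|v-u^\ep(c_j)|\le\kappa$. For large $\lambda_0$ all supports lie in the respective boxes. So the
product of these states is a well defined unit vector $\Psi'$, and symmetrizing or antisymmetrizing it
does not change the expectations below. We put $\Psi_0=W(\alpha(0))\Psi'$.

The expectation of $\cK(0)-\cF$ consists of one-electron terms, pair terms and the term $\phi(g*\nu)$.
The $j$-th one-electron term differs from the expectation of
$H^{(1)}-u^\ep(c_j)\cdot P+\cL(u^\ep(c_j))$ in $\varphi_v$ by $o(1)$, uniformly in $j$. It is therefore
at most $C\kappa+o(1)$. The other terms involve the bosons of box $j$ only through their mean amplitude,
which is a translate of one of finitely many functions in $\mathfrak d$. Its Fourier transform vanishes to
fourth order at $k=0$. Hence the pair terms are $O(|c_i-c_j|^{-4})$ and add up to $O(N\lambda_0^{-4})$.
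For the same reason $\phi(g*\nu)$ contributes $O(N\lambda_0^{-3})$.

For $\cF$ we use (\ref{C1}), whose proof is also valid with $\lambda=\lambda_0$. The Yukawa sum is
$\lesssim N/\lambda_0$. Each box has $\mu$-mass zero, so the Sobolev and Poincar\'e inequalities give
\[
\Big|\int h\,d\mu\Big|\le\sum_{\rm boxes}{\rm osc}\,h\lesssim
\Big(\frac N{\lambda_0}\int|\nabla h|^2+\lambda_0^2|\nabla^2h|^2\Big)^{1/2}\,.
\]
With $h=G_{\lambda_0}*\mu$ this yields $\cI\lesssim N/\lambda_0$. Thus $\cF\le o(N)$. \qed

\end{document}
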